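\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbb{V}}
\newcommand{\dom}{\mathbf{dom}}
\newcommand{\id}{\mathit{id}}
\newcommand{\all}{\mathit{all}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\semm}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\sem}[1]{\semm{#1}{D}}
\newcommand{\semI}{I^{\mathrm{sem}}}
\newcommand{\semO}{O^{\mathrm{sem}}}
\newcommand{\synI}{I^{\mathrm{syn}}}
\newcommand{\synO}{O^{\mathrm{syn}}}
\newcommand{\optI}{I^{\mathrm{opt}}}
\newcommand{\optO}{O^{\mathrm{opt}}}
\newcommand{\Val}{\mathrm{Val}}
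\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\Bell}{\mathrm{Bell}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{Optimal Inputs and Outputs in the Logic of Information Flows:\\
From Compositional Definitions to Arbitrary Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expressions of the logic of information flows (LIF) describe systems of
modules that read and write variables. Aamer et al.\ gave a syntactic
approximation of the inputs and outputs of an expression. They proved it
optimal among the sound definitions in which a subexpression reports only its
own inputs and outputs to its parent. We allow it to report an arbitrary
summary. Our first contribution is a strictly more precise definition that is
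optimal in this larger class. Its outputs can be computed with finite summaries
on all of LIF. Its inputs can be computed with finite summaries when no
difference occurs under a composition or cylindrification, and in polynomial
space when there is no quantifier alternation. Our second contribution shows
that these restrictions cannot be dropped, already with two variables.
Inequalities rule out finite summaries, and a single alternation makes the
optimal inputs undecidable.
\end{abstract}

\section{Introduction}

In the Logic of Information Flows (LIF)~\cite{Ternovska}, a system is assembled
from modules by means of first-order connectives and sequential composition.
An atomic module reads some variables and writes some variables, and an
expression denotes a set of transitions between valuations. One would like to
know which variables a compound expression reads and writes. Aamer, Bogaerts,
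Surinx, Ternovska and Van den Bussche~\cite{LIF} defined these inputs and
outputs semantically, showed them to be undecidable, and proposed a syntactic
approximation. Their Optimality Theorem says that no sound
\emph{compositional} definition is more precise.

Compositionality has a narrow meaning there: all that a subexpression reports
to its parent is its set of inputs and its set of outputs. This loses
precision quickly. For example, $(M(;y)\cup\id)\comp M'(;y)$ optionally writes
$y$ and then overwrites it, yet every sound compositional definition declares
$y$ an input. The authors of~\cite{LIF} expect that ad hoc refinements can be
continued indefinitely. In this paper a subexpression may report an arbitrary
\emph{summary}, and we ask when the process of refinement comes to an end.

We obtain the following results (see Table~\ref{table}).
\begin{enumerate}
\item There is a most precise sound definition among all those based on
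summaries, whether computable or not. It is strictly more precise than the
definition of~\cite{LIF}. Its existence is easy to establish. The rest of the
paper is about computing it.
\item On all of LIF, the optimal outputs are \emph{finite-state}: finitely
many summaries suffice for each finite set of variables. We find the exact
number of summaries needed. The optimal outputs remain computable when least
fixpoints are added.
\item The optimal inputs are finite-state on \emph{plain} expressions, where no
difference occurs under a composition or cylindrification. They are computable
in polynomial space on the larger class of \emph{alternation-free} expressions.
\item One would most like a computable optimal definition on all of LIF. We
prove that there is none as soon as two variables are available, and one
alternation suffices for this. Moreover, the optimal inputs are not
finite-state on alternation-free expressions. We do not settle either question
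for LIF with a single variable.
\end{enumerate}
The optimal definition equals the semantic one on every expression in which no
module name is repeated. The Precision Theorem of~\cite{LIF} gives such an
equality for expressions with at most one operator. Our results therefore also
supply fragments with decidable semantic inputs and outputs, which is a
direction left open in~\cite{LIF}.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Expressions & Optimal outputs & Optimal inputs\\
\midrule
plain & finite-state & finite-state\\
alternation-free & finite-state & in PSPACE, not finite-state\\
all & finite-state & undecidable\\
\bottomrule
\end{tabular}
\caption{Computing the optimal definition, with at least two variables.}
\label{table}
\end{table}

Section~\ref{sec:prelim} recalls LIF. Section~\ref{sec:io} introduces summaries
and states the theorems, whose longer proofs occupy
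Sections~\ref{sec:out}, \ref{sec:in} and~\ref{sec:lim}. Related work and open
questions follow in Sections~\ref{sec:related} and~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Logic of Information Flows}

We use the setting of~\cite{LIF}. There is a countably infinite set $\dom$ of
data elements and a finite or countably infinite set $\V$ of variables. Each
module name has an input arity and an output arity. As in the optimality proof
of~\cite{LIF}, fresh names of all arities are available. An
\emph{interpretation} $D$ gives each name $M$ a relation $D(M)$ over $\dom$,
whose arity is the sum of the two.

A \emph{valuation} is a map $\nu\colon\V\to\dom$, and $\nu[x:d]$ is $\nu$ with
the value of $x$ changed to $d$. A \emph{transition} is a pair of valuations.
A set of transitions is a \emph{BRV} (binary relation on valuations).
Expressions are given by
\begin{align*}
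\alpha ::= {}& \id \mid M(\bar x;\bar y)\mid \alpha\cup\alpha\mid
\alpha\cap\alpha\mid\alpha-\alpha\mid\alpha\comp\alpha\mid\alpha^{\smallsmile}\\
&\mid\cyl^l_Z(\alpha)\mid\cyl^r_Z(\alpha)\mid\sigma^{l}_{x=y}(\alpha)
\mid\sigma^{r}_{x=y}(\alpha)\mid\sigma^{lr}_{x=y}(\alpha),
\end{align*}
where $Z$ is a finite set of variables. The \emph{value} $\sem\alpha$ is a BRV.
The value of an \emph{atom} $M(\bar x;\bar y)$ consists of all $(\nu_1,\nu_2)$
such that $\nu_1(\bar x)\cdot\nu_2(\bar y)\in D(M)$ and $\nu_1,\nu_2$ agree
outside $\bar y$. Identity, the set operations, composition and converse have
their usual meaning for binary relations. The cylindrifications $\cyl^l_Z$ and
$\cyl^r_Z$ close a BRV under changes on $Z$ to the left and the right
valuation, respectively. The three selections keep the transitions with
$\nu_1(x)=\nu_1(y)$, $\nu_2(x)=\nu_2(y)$ and $\nu_1(x)=\nu_2(y)$, respectively.

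Throughout, $W$ is a finite subset of $\V$. An expression is \emph{over} $W$ if
all its variables belong to $W$. The following is immediate by induction.

\begin{lemma}\label{lem:local}
Let $\alpha$ be over $W$. Then $(\nu_1,\nu_2)\in\sem\alpha$ iff $\nu_1$ and
$\nu_2$ agree outside $W$ and $(\nu_1|_W,\nu_2|_W)$ belongs to the value of
$\alpha$ computed with $W$ in place of $\V$.
\end{lemma}

\subsection{Semantic Inputs and Outputs}

The next definitions are from~\cite{LIF}. The set $\semO(\alpha)$ of
\emph{semantic outputs} contains $x$ if $\nu_1(x)\ne\nu_2(x)$ for some $D$ and
some $(\nu_1,\nu_2)\in\sem\alpha$. A set $X$ \emph{determines} $\alpha$ on $Y$
if, whenever $(\nu_1,\nu_2)\in\sem\alpha$ and $\nu_1'$ agrees with $\nu_1$ on
$X$, some $\nu_2'$ that agrees with $\nu_2$ on $Y$ satisfies
$(\nu_1',\nu_2')\in\sem\alpha$. The set $\semI(\alpha)$ of \emph{semantic
inputs} contains $x$ if $\V-\{x\}$ does not determine $\alpha$ on
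$\semO(\alpha)$.

We say that $\alpha$ \emph{separates} a pair $(t,t')$ of transitions if
$t\in\sem\alpha$ and $t'\notin\sem\alpha$ for some $D$.

\begin{lemma}\label{lem:sep}
Let $\alpha$ be over $W$.
\begin{enumerate}
\item We have $x\in\semI(\alpha)$ iff $\alpha$ separates a pair of the form
$\bigl((\nu_1,\nu_2),(\nu_1[x:d],\nu_2')\bigr)$, where $\nu_2'=\nu_2$ if
$x\in\semO(\alpha)$, and $\nu_2'=\nu_2[x:d]$ otherwise.
\item The sets $\semI(\alpha)$ and $\semO(\alpha)$ are contained in $W$, and do
not change when $\V$ is replaced by $W$.
\item $\semI(\alpha)$ determines $\alpha$ on $\semO(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\nu_1,\nu_2)\in\sem\alpha$. Every successor of $\nu_1[x:d]$ agrees with
$\nu_1[x:d]$ outside $\semO(\alpha)$. If it also agrees with $\nu_2$ on
$\semO(\alpha)$, it equals $\nu_2'$. This proves~(1), and (2) follows by
Lemma~\ref{lem:local}. For~(3), which is also shown in~\cite{LIF}, change the
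variables in $W-\semI(\alpha)$ one at a time. Then change those outside $W$ all
at once, using Lemma~\ref{lem:local}.
\end{proof}

Consequently, when we study expressions over $W$ we may assume that $\V=W$.

\subsection{Pure BRVs}

Let $\V=W$ and $k=|W|$. A transition is then a $2k$-tuple of data elements. Its
\emph{equality type} is its orbit under the permutations of $\dom$. The number
of types is $\Bell(2k)$, the number of partitions of a set of size $2k$. A BRV
is \emph{pure} if it is a union of types. All operators preserve purity,
because they commute with permutations of $\dom$.

An expression without atoms is \emph{module-free}. Every pure BRV is the value
of such an expression. Indeed, $\all:=\cyl^r_W(\id)$ contains all transitions,
and each type can be cut out of it by selections and differences. We will
therefore use pure BRVs as expressions.

\begin{lemma}\label{lem:eval}
Suppose that each relation of $D$ named in $\alpha$ is given by a finite list
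of its tuples or of the tuples it lacks. Then $t\in\sem\alpha$ can be decided
in space polynomial in the sizes of $\alpha$, $t$ and the lists.
\end{lemma}
\begin{proof}
Evaluate recursively. At a composition or cylindrification it suffices, by
symmetry, to try the elements in the lists and in the current transition,
together with $k$ others. The recursion depth is at most the size of $\alpha$,
and each level stores $O(k)$ elements.
\end{proof}

\section{Inputs and Outputs}\label{sec:io}

\subsection{Summaries}

An \emph{input--output definition} $(I,O)$ assigns two finite sets of variables
to each expression. Following~\cite{LIF}, it is \emph{sound} if
\begin{itemize}
\item on an atom $M(\bar x;\bar y)$ it returns the sets of variables in
$\bar x$ and in $\bar y$;
\item $O(\alpha)\supseteq\semO(\alpha)$; and
\item $I(\alpha)$ determines $\alpha$ on $O(\alpha)$.
\end{itemize}
These conditions imply $I(\alpha)\supseteq\semI(\alpha)$. The definition is
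\emph{compositional} if its value on a compound expression is determined by the
top operator and its values on the operands. Aamer et al.\ construct a sound
compositional definition $(\synI,\synO)$, which returns only variables that
occur in the expression. Their Optimality Theorem states that
$\synI(\alpha)\subseteq I(\alpha)$ and $\synO(\alpha)\subseteq O(\alpha)$ for
all $\alpha$ and all sound compositional $(I,O)$.

We now enlarge the class of competing definitions. The \emph{shape} of an
expression is obtained by replacing each atom $M(\bar x;\bar y)$ by the pair of
the sets of variables in $\bar x$ and in $\bar y$.

\begin{definition}
Let $\mathcal F$ be a set of expressions closed under subexpressions. A
\emph{summary} on $\mathcal F$ is a map $s$ from $\mathcal F$ to an arbitrary
set such that
\begin{itemize}
\item atoms of the same shape have the same summary; and
\item the summary of a compound expression is determined by its top operator
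and the summaries of its operands.
\end{itemize}
A function $g$ on $\mathcal F$ is \emph{summary-based} if, for some summary
$s$, the value $g(\alpha)$ is determined by $s(\alpha)$. It is
\emph{finite-state} if, for every $W$, its restriction to the expressions over
$W$ is determined by a summary on these expressions that takes finitely many
values.
\end{definition}

A sound compositional definition is its own summary. At the other extreme, the
shape is a summary, and it determines every other summary. So a function is
summary-based exactly when it depends only on shapes. Such a function may
inspect the entire expression, but it treats each atom as a black box. For
fixed $W$, a finite-state function is computed by one table lookup per
subexpression.

\subsection{The Optimal Definition}

An expression is \emph{repetition-free} if no module name occurs in it twice.
Let $\alpha^\circ$ be the result of giving every atom occurrence in $\alpha$ its
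own fresh name, and define
\[
\optI(\alpha):=\semI(\alpha^\circ),\qquad \optO(\alpha):=\semO(\alpha^\circ).
\]

\begin{theorem}[General Optimality Theorem]\label{thm:opt}
The definition $(\optI,\optO)$ is sound and summary-based. For every sound
summary-based definition $(I,O)$ and every expression $\alpha$,
\[
\optI(\alpha)\subseteq I(\alpha)\quad\text{and}\quad
\optO(\alpha)\subseteq O(\alpha).
\]
\end{theorem}
\begin{proof}
Let $\Val(\alpha)$ be the set of values of $\alpha$ under all interpretations.
Semantic inputs and outputs depend only on this set. The atoms of
$\alpha^\circ$ take their values independently, and the possible values of an
atom depend only on its shape. Hence $\Val(\alpha^\circ)$ depends only on the
shape of $\alpha$, and the definition is summary-based.

It is clearly correct on atoms. Interpreting each fresh name like the name it
replaces shows that $\Val(\alpha)\subseteq\Val(\alpha^\circ)$. Together with
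Lemma~\ref{lem:sep}(3) for $\alpha^\circ$, this gives soundness. Finally,
$\alpha$ and $\alpha^\circ$ have the same shape, so
$I(\alpha)=I(\alpha^\circ)\supseteq\semI(\alpha^\circ)$, and likewise for $O$.
\end{proof}

In particular, $(\optI,\optO)$ is at least as precise as $(\synI,\synO)$. Both
components are strictly better.

\begin{example}
The expression $(M(;\bar y)\cup\id)\comp M'(;\bar y)$ is equivalent to
$M'(;\bar y)$, so it has no optimal inputs. By the rules of~\cite{LIF}, all
variables in $\bar y$ are syntactic inputs. The expression
$\sigma^l_{x=y}\sigma^r_{x=y}(M(x;y))$, an example from~\cite{LIF}, has $y$ as a
syntactic output but has no optimal outputs. The optimal notions can still
differ from the semantic ones: $M(x;y)-M(x;y)$ is always empty, but has optimal
input $x$ and optimal output $y$.
\end{example}

\subsection{Computing the Optimal Definition}

\begin{theorem}[Output Theorem]\label{thm:out}
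The function $\optO$ is finite-state on all of LIF. For the expressions over a
set of $k\ge1$ variables, exactly $3^{\Bell(2k)}$ summary values are necessary
and sufficient. If\/ $\V$ is infinite, deciding $x\in\optO(\alpha)$ is
PSPACE-complete.
\end{theorem}
\begin{proof} See Section~\ref{sec:out}. \end{proof}

For inputs, the position of the differences matters. An occurrence of a
subexpression is \emph{negative} if it lies in the right operands of an odd
number of differences, and \emph{positive} otherwise. A \emph{quantification}
is a subexpression that contains an atom and whose top operator is a
composition or a cylindrification.

\begin{definition}
An expression is \emph{plain} if no difference occurs inside an operand of a
composition or cylindrification. It is \emph{existential} if all its
quantifications occur positively. It is \emph{alternation-free} if each of its
quantifications, taken as an expression by itself, is existential.
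\end{definition}

Difference-free expressions are plain, and plain expressions are
alternation-free. These three classes are closed under subexpressions.

\begin{theorem}[Input Theorem]\label{thm:in}
The function $\optI$ is finite-state on plain expressions. For alternation-free
$\alpha$, deciding $x\in\optI(\alpha)$ is in PSPACE, and it is PSPACE-complete
if\/ $\V$ is infinite.
\end{theorem}
\begin{proof} See Section~\ref{sec:in}. \end{proof}

\begin{theorem}[Limitation Theorem]\label{thm:lim}
Let $x$ and $y$ be distinct variables, and consider expressions over $\{x,y\}$.
\begin{enumerate}
\item The function $\optI$ is not finite-state on alternation-free expressions,
even on those whose differences all have module-free operands.
\item It is undecidable whether $x\in\optI(\alpha)$, even for $\alpha$ of the
form $E\comp(\id-\beta)\comp\all$ with $E$ module-free and $\beta$ existential.
\end{enumerate}
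\end{theorem}
\begin{proof} See Section~\ref{sec:lim}. \end{proof}

For definitions on the whole language, these theorems have the following
consequences.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item There is a sound finite-state definition that is everywhere at least as
precise as $(\synI,\synO)$, has optimal outputs on all expressions, and has
optimal inputs on plain expressions.
\item Let $|\V|\ge2$. Every sound finite-state definition can be strictly
improved by another one. The same holds for sound computable summary-based
definitions.
\end{enumerate}
\end{corollary}
\begin{proof}
For~(1), use $(\optI,\optO)$ on plain expressions and $(\synI,\optO)$ on the
others. This is sound because $\optO(\alpha)\subseteq\synO(\alpha)$. As a
summary, combine $(\synI,\synO)$, the summaries from Theorems~\ref{thm:out}
and~\ref{thm:in}, and two bits saying whether the expression is plain and
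whether it is difference-free.

For~(2), Theorem~\ref{thm:lim} gives an expression $\alpha_0$ with
$I(\alpha_0)\supsetneq\optI(\alpha_0)$. Change $(I,O)$ to $(\optI,\optO)$ on the
expressions that have the shape of $\alpha_0$. This preserves soundness and
computability. To the summary, add a component that records the shape if it is
the shape of a subexpression of $\alpha_0$, and a dummy value otherwise. This
component is itself a summary with finitely many values.
\end{proof}

\section{Output Theorem Proof}\label{sec:out}

Fix $\V=W$ with $|W|=k$. In this section and the next we use that, for every
binary operator $\boxdot$,
\begin{equation}\label{eq:indep}
\Val((\alpha_1\boxdot\alpha_2)^\circ)=
\{X_1\boxdot X_2\mid X_1\in\Val(\alpha_1^\circ),\ X_2\in\Val(\alpha_2^\circ)\},
\end{equation}
since the two operands have no names in common.

\subsection{The Summary}

Define pure BRVs $\lo(\alpha)$ and $\up(\alpha)$ as follows. Here $\square$ is
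a unary operator and $\boxdot$ is union, intersection or composition.
\[
\begin{array}{lll}
\toprule
\alpha&\lo(\alpha)&\up(\alpha)\\
\midrule
\id&\id&\id\\
M(\bar x;\bar y)&\emptyset&\cyl^r_{\bar y}(\id)\\
\square\alpha_1&\square\,\lo(\alpha_1)&\square\,\up(\alpha_1)\\
\alpha_1\boxdot\alpha_2&\lo(\alpha_1)\boxdot\lo(\alpha_2)&\up(\alpha_1)\boxdot\up(\alpha_2)\\
\alpha_1-\alpha_2&\lo(\alpha_1)-\up(\alpha_2)&\up(\alpha_1)-\lo(\alpha_2)\\
\bottomrule
\end{array}
\]
Difference is antitone in its right operand, and the operators are monotone in
all other operands. By induction and~\eqref{eq:indep}, $\lo(\alpha)$ and
$\up(\alpha)$ are therefore the least and the greatest member of
$\Val(\alpha^\circ)$. The greatest member is attained at the interpretation
$D^+$ in which the positively occurring names are full and the negatively
occurring names are empty.

Hence $x\in\optO(\alpha)$ iff some transition in $\up(\alpha)$ changes $x$. So
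$(\lo,\up)$ is a summary that determines $\optO$. Each equality type lies in
both BRVs, in $\up(\alpha)$ only, or in neither, so there are at most
$3^{\Bell(2k)}$ values.

Conversely, let $s$ be any summary that determines $\optO$, and let $x\in W$.
For every $\gamma$, we have $x\in\optO(\cyl^r_x(\gamma))$ iff
$\up(\gamma)\ne\emptyset$. Apply this to $\gamma=\tau\cap\alpha$ and to
$\gamma=\tau-\alpha$, for each type $\tau$. It follows that $s(\alpha)$
determines whether $\tau\subseteq\up(\alpha)$ and whether
$\tau\subseteq\lo(\alpha)$. Moreover, every pair $X\subseteq Y$ of pure BRVs
occurs as $(\lo(\alpha),\up(\alpha))$: take $\alpha=X\cup(Y\cap M(;\bar w))$,
where $\bar w$ lists $W$. Thus $s$ has at least $3^{\Bell(2k)}$ values.

\subsection{Complexity}\label{sec:complexity}

To decide $x\in\optO(\alpha)$, let $W$ consist of the variables of $\alpha$.
Evaluate $\alpha^\circ$ under $D^+$ on one transition of each type that changes
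$x$. By Lemma~\ref{lem:eval} this takes polynomial space.

For hardness we reduce from the truth of quantified Boolean formulas, which is
PSPACE-complete~\cite{SM}. Given a closed formula $\psi$ built with $\lor$,
$\neg$ and $\exists$, take a variable $x_p$ for each proposition $p$, and one
more variable $z$. As in the embedding of first-order logic in~\cite{LIF}, put
\[
\alpha_p=\sigma^l_{x_p=z}(\id),\quad
\alpha_{\varphi\lor\chi}=\alpha_\varphi\cup\alpha_\chi,\quad
\alpha_{\neg\varphi}=\id-\alpha_\varphi,\quad
\alpha_{\exists p\,\varphi}=\id\cap\cyl^l_{x_p}\cyl^r_{x_p}(\alpha_\varphi).
\]
The value of $\alpha_\psi$ is $\id$ if $\psi$ is true and is empty otherwise.
So $\psi$ is true iff $z\in\optO(\cyl^r_z(\alpha_\psi))$. This completes the
proof of Theorem~\ref{thm:out}.

\subsection{Fixpoints}

Extending the theory to fixpoints is another direction proposed in~\cite{LIF}.
Add recursion variables $\zeta$ that range over BRVs, and least fixpoints
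$\mu\zeta.\alpha$ in which $\zeta$ occurs only positively in $\alpha$.

\begin{proposition}
On expressions without free recursion variables, $(\optI,\optO)$ is the most
precise sound definition that depends only on shapes, and $\optO$ is computable.
\end{proposition}
\begin{proof}
The correspondence in Lemma~\ref{lem:local} commutes with arbitrary unions. So
that lemma extends, by induction on the stages of each fixpoint. The proofs of
Lemma~\ref{lem:sep} and Theorem~\ref{thm:opt} then apply unchanged. Enlarging a
monotone operator enlarges its least fixpoint, so the greatest value of
$\alpha^\circ$ is still attained at $D^+$. Under $D^+$ all atoms, and hence all
stages, are pure. Each fixpoint is thus reached after at most $\Bell(2k)$
stages, and the value can be computed as a set of equality types.
\end{proof}

\section{Input Theorem Proof}\label{sec:in}

Again fix $\V=W$ with $|W|=k$. Let $\Sep(\alpha)$ be the set of pairs separated
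by $\alpha^\circ$. It is invariant under permutations of $\dom$, so it is a
union of equality types of $4k$-tuples and has finitely many possible values.
By Lemma~\ref{lem:sep}(1), $\Sep(\alpha)$ and $\up(\alpha)$ together determine
$\optI(\alpha)$.

\subsection{Difference-Free Expressions}

Shapes over $W$ are trees over a finite alphabet. We use the theorem of Doner,
Thatcher and Wright~\cite{Doner,TW}: a set of such trees that is defined by a
sentence of monadic second-order logic (MSO) is recognized by a deterministic
bottom-up finite automaton, which can be computed from the sentence.

\begin{lemma}\label{lem:mso}
There is a deterministic bottom-up finite automaton whose state on the shape of
a difference-free expression $\alpha$ determines $\Sep(\alpha)$.
\end{lemma}
\begin{proof}
We may assume $\alpha=\alpha^\circ$. It suffices to express
$(t,t')\in\Sep(\alpha)$ in MSO for one pair $(t,t')$ of each equality type, and
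to take the product of the resulting automata.

A \emph{run} is a set $\rho$ of nodes of the syntax tree, obtained by starting
at the root and following exactly one child of each union node and all children
of every other node. A node $n$ has $2k$ \emph{ports} $(n,s,w)$, where
$s\in\{l,r\}$ and $w\in W$. The \emph{argument ports} of an atom
$M(\bar x;\bar y)$ are its left ports for $\bar x$ followed by its right ports
for $\bar y$. The graph $G_\rho$ on the ports of the nodes in $\rho$ has the
following edges.
\begin{itemize}
\item At $\id$, the left and right port of each variable are joined. The same
holds at an atom, for the variables outside $\bar y$.
\item At a union, intersection or selection, each port is joined to the same
port of each child in $\rho$. A selection also joins the two ports it compares.
\item At a converse, each port is joined to the child's port for the same
variable on the other side.
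\item At $\cyl^s_Z$, each port is joined to the same port of the child, except
for the ports on side $s$ with a variable in $Z$.
\item At a composition $n$ with children $n_1,n_2$, for each $w$ we join
$(n,l,w)$ to $(n_1,l,w)$, $(n_1,r,w)$ to $(n_2,l,w)$, and $(n_2,r,w)$ to
$(n,r,w)$.
\end{itemize}
We view a transition as a map on the root ports. By induction on $\alpha$, we
have $t\in\sem\alpha$ iff there is a \emph{witness} $(\rho,h)$. This is a run
$\rho$ with a map $h$ from its ports to $\dom$ that extends $t$, is constant on
the components of $G_\rho$, and sends the argument ports of each atom in $\rho$
to a tuple of the relation for that atom.

Call $\rho$ \emph{admissible} for $t$ if root ports that are connected in
$G_\rho$ have equal values under $t$. For such $\rho$, let $h_\rho$ give each
component with a root port its value under $t$, and give the other components
distinct new values that occur in neither $t$ nor $t'$. Let $D_\rho$ give each
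atom in $\rho$ the single tuple that $h_\rho$ assigns to its argument ports. All
other relations are empty.

We claim that $\alpha$ separates $(t,t')$ iff $t'\notin\semm\alpha{D_\rho}$ for
some $\rho$ admissible for $t$. The condition is sufficient because
$t\in\semm\alpha{D_\rho}$. Conversely, suppose that $t\in\sem\alpha$, with
witness $(\rho,h)$, and that $t'\notin\sem\alpha$. Let $f\colon\dom\to\dom$ send
each new value to the value of $h$ on its component, and fix everything else.
Then $f\circ h_\rho=h$ and $f\circ t'=t'$. A witness $(\rho',h')$ for $t'$ in
$D_\rho$ would give the witness $(\rho',f\circ h')$ for $t'$ in $D$. This proves
the claim.

Each relation of $D_\rho$ has at most one tuple. Hence
$t'\in\semm\alpha{D_\rho}$ iff there is a run $\rho'$ that is admissible for
$t'$, has all its atoms in $\rho$, and satisfies the following for all argument
ports $p,p'$ of its atoms and all root ports $q$:
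\begin{itemize}
\item if $p$ and $p'$ are in one component of $G_{\rho'}$, then
$h_\rho(p)=h_\rho(p')$;
\item if $p$ and $q$ are in one component of $G_{\rho'}$, then
$h_\rho(p)=t'(q)$.
\end{itemize}
Now $h_\rho(p)=h_\rho(p')$ holds iff, in $G_\rho$, the ports $p$ and $p'$ are
connected to each other or to root ports with equal values under $t$.
Similarly, $h_\rho(p)=t'(q)$ holds iff $p$ is connected in $G_\rho$ to a root
port $q_0$ with $t(q_0)=t'(q)$. Runs are sets of nodes, and sets of ports are
$2k$-tuples of sets of nodes, so connectivity is expressible in MSO. The
condition in the claim is therefore an MSO sentence about the shape of $\alpha$.
\end{proof}

\subsection{Plain Expressions}

Write $\Sep_i$, $\lo_i$ and $\up_i$ for the values on $\alpha_i$.
By~\eqref{eq:indep}, a pair $(t,t')$ belongs to
\[
\begin{array}{lcl}
\Sep(\alpha_1\cap\alpha_2)&\text{iff}&
\bigl((t,t')\in\Sep_1\land t\in\up_2\bigr)\lor\bigl((t,t')\in\Sep_2\land t\in\up_1\bigr),\\[2pt]
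\Sep(\alpha_1\cup\alpha_2)&\text{iff}&
\bigl((t,t')\in\Sep_1\land t'\notin\lo_2\bigr)\lor\bigl((t,t')\in\Sep_2\land t'\notin\lo_1\bigr),\\[2pt]
\Sep(\alpha_1-\alpha_2)&\text{iff}&
\bigl((t,t')\in\Sep_1\land t\notin\lo_2\bigr)\lor\bigl((t',t)\in\Sep_2\land t\in\up_1\bigr).
\end{array}
\]
A selection is an intersection with a fixed pure BRV, and a converse reverses
both $t$ and $t'$.

As the summary of a plain expression, take $\lo$, $\up$ and $\Sep$, together
with the state of the automaton of Lemma~\ref{lem:mso} if the expression is
difference-free and a dummy state otherwise. At a composition or
cylindrification the expression is difference-free, so the automaton supplies
$\Sep$. At all other operators the rules above supply it. Thus $\optI$ is
finite-state on plain expressions.

\subsection{Alternation-Free Expressions}

Call an interpretation \emph{small} if each relation contains at most two
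tuples or lacks at most two tuples.

\begin{lemma}\label{lem:small}
Let $\alpha$ be repetition-free and alternation-free. For all $D$, $t$ and $t'$
there is a small $D'$ such that
$\semm\alpha{D'}\cap\{t,t'\}=\sem\alpha\cap\{t,t'\}$.
\end{lemma}
\begin{proof}
A \emph{certificate} for a repetition-free expression $\gamma$ and a transition
$u$ picks at most one tuple for each name in $\gamma$. It must have the
property that every interpretation that agrees with $D$ on these tuples also
agrees with $D$ on whether $u$ is in the value of $\gamma$. We claim that a
certificate exists if
\begin{enumerate}
\item[(a)] $u\in\sem\gamma$ and all quantifications of $\gamma$ are positive; or
\item[(b)] $u\notin\sem\gamma$ and all quantifications of $\gamma$ are negative.
\end{enumerate}
We use induction on $\gamma$. Atoms and module-free expressions are immediate.
For a set operation, selection or converse, combine certificates for the
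operands that account for the outcome. For instance, a difference in case~(a)
needs~(a) on the left and~(b) on the right. In case~(b) it needs~(b) on the left
or~(a) on the right. If $\gamma$ is a quantification, only case~(a) can apply.
Choose a witnessing valuation and apply~(a) to the operands. Different operands
have different names, so at most one tuple is picked for each name.

Now suppose that $\alpha$ is existential. Take a certificate for each of $t,t'$
that lies in $\sem\alpha$. Obtain $D'$ from $D$ by removing all unpicked tuples
from the positively occurring relations and adding all unpicked tuples to the
negatively occurring ones. Make the remaining relations empty. Then $D'$ is
small. The certificates preserve membership of $t$ and $t'$. Non-membership is
preserved because $\semm\alpha{D'}\subseteq\sem\alpha$ by monotonicity.

In general, $\alpha$ is built by set operations, selections and converse from
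existential expressions with disjoint sets of names. Membership of a transition
in $\alpha$ depends only on the membership of one transition (itself or its
reverse) in each of them. Apply the existential case to each of them
separately.
\end{proof}

To decide $x\in\optI(\alpha)$, first decide whether $x\in\optO(\alpha)$. Then
run through the pairs $(t,t')$ of the form in Lemma~\ref{lem:sep}(1) and the
small interpretations of the names in $\alpha^\circ$, up to a common permutation
of $\dom$. These have descriptions of polynomial size, so by
Lemma~\ref{lem:eval} polynomial space suffices. For hardness, take
$\alpha_\psi$ from Section~\ref{sec:complexity} and a new variable $z'$. The
expression $\sigma^l_{z=z'}(\alpha_\psi)$ is module-free, and has $z$ as an
input iff $\psi$ is true. This completes the proof of Theorem~\ref{thm:in}.

\section{Limitation Theorem Proof}\label{sec:lim}

Let $\V=\{x,y\}$. We construct repetition-free expressions, on which optimal and
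semantic inputs coincide. The difficulty is that a reduction must consult the
same relation many times, while each name may occur only once. We use a fresh
name each time, and we carry along a record against which the fresh relation is
checked. With two variables, the record and the computation must share the four
positions of a transition. We keep them apart by equality types.

\subsection{Three Relations in One BRV}

Write $ab$ for the valuation $x\mapsto a$, $y\mapsto b$, and also for the pair
$(a,b)$. Let
\[
\Delta:=\{aa\mid a\in\dom\},\qquad N:=\{ab\mid a\ne b\}.
\]
We view a BRV as a Boolean matrix whose rows and columns are indexed by
$\dom^2$. For $A\subseteq\dom^2$ and $P_1,P_2\subseteq N$, define the BRV
\[
\enc{A,P_1,P_2}:=\{(aa,bb)\mid ab\in A\}\cup\{(ab,ab)\mid ab\in P_1\}
\cup\{(ab,ba)\mid ab\in P_2\}.
\]
Let $Q_1:=\enc{\emptyset,N,\emptyset}$, $Q_2:=\enc{\emptyset,\emptyset,N}$,
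$Q:=\enc{\dom^2,N,N}$ and $S:=\{(ab,ba)\mid a,b\in\dom\}$. These are pure. We
also use $\comp$ to compose binary relations on $\dom$. For
$X=\enc{A,P_1,P_2}$, the definitions give
\begin{align}
X\comp S&=\enc{A,P_2,P_1},&
S\comp X\comp S&=\enc{A,P_1^{-1},P_2^{-1}},\label{eq:swap}\\
\enc{N,N,\emptyset}\comp X&=\enc{N\comp A,P_1,P_2},&
X\cap\enc{\Delta,N,N}&=\enc{A\cap\Delta,P_1,P_2}.\label{eq:test}
\end{align}

The main operation uses the following pure BRVs. In these definitions,
different letters denote different elements.
\begin{align*}
K&:=\{(bb,ab),(bb,ba)\},& L&:=\{(ab,bb),(bb,ab),(ab,ab)\},\\
T_0&:=(N\times\Delta)\cup Q_1\cup K,& L'&:=\{(aa,ab),(ab,bb)\}\cup(N\times N),\\
T&:=(N\times\dom^2)\cup K,& J&:=\id\cup\{(ab,cd)\},\\
B&:=\{(ac,ab)\}.
\end{align*}
For a fresh name $R$ with two inputs and no outputs, let
\begin{align*}
Y_1&:=(L\comp X)\cap T_0,\\
Y_2&:=\bigl(((Y_1\comp J)\cap T)\comp J\bigr)\cap T,\\
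\step(X)&:=\bigl(L'\comp(R(x,y;)\cup\sigma^l_{x=y}(\id))\comp Y_2\bigr)\cap Q.
\end{align*}
Define $\step^+(X)$ in the same way, with $Y_2\cup B$ in place of $Y_2$. Both
expressions contain $X$ once and $R$ once, and they use difference only in
module-free subexpressions. For $r\subseteq N$, let
\[
H(r):=\{ab\in N\mid ac\in r\text{ for some }c\notin\{a,b\}\}.
\]
If $r$ is the graph of a function on $\dom$ without fixed points, then
$H(r)=N-r$.

\begin{lemma}\label{lem:step}
Let $X=\enc{A,P_1,P_2}$ and $r=D(R)\cap N$. Let $F=N$ if
$r\cap P_1\ne\emptyset$, and $F=\emptyset$ otherwise. Then, for some
$P_2'\subseteq N$,
\[
\step(X)=\enc{r\comp A,\ P_1\cup F,\ P_2\cup F},\qquad
\step^+(X)=\enc{r\comp A,\ P_1\cup F\cup H(r),\ P_2'}.
\]
\end{lemma}
\begin{proof}
In $L\comp X$, a row $ab\in N$ is the union of rows $bb$ and $ab$ of $X$. A row
$bb$ is the union of the rows $cb$ of $X$ with $c\ne b$. Hence $Y_1$ consists of
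the following transitions, where $a\ne b$ and $c$ is arbitrary:
\[
(ab,cc)\text{ if }bc\in A,\qquad
(ab,ab)\text{ and }(bb,ab)\text{ if }ab\in P_1,\qquad
(bb,ba)\text{ if }ab\in P_2.
\]

Next consider $Y_2$. In row $bb$, the BRV $T$ keeps only the columns in $N$
that contain $b$. Since $J$ does not relate two different such columns, this
row is as in $Y_1$. In a row $ab\in N$, the columns in $\Delta$ are also as in
$Y_1$. Any two columns in $N$ are joined by two $J$-steps, through a pair of new
elements. So row $ab$ contains all columns in $N$ if $ab\in P_1$, and none of
them otherwise.

Composing on the left with $R(x,y;)\cup\sigma^l_{x=y}(\id)$ empties the rows in
$N-r$ and keeps the others. Now compose with $L'$ and intersect with $Q$. Row
$aa$ collects the rows $ab\in r$, so it contains $cc$ iff $ac\in r\comp A$. A
row $ab\in N$ collects row $bb$ and all rows in $r$, and only its columns $ab$
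and $ba$ are kept. Row $bb$ contributes column $ab$ iff $ab\in P_1$, and column
$ba$ iff $ab\in P_2$. The rows in $r$ contribute both columns if
$r\cap P_1\ne\emptyset$, and neither otherwise. This proves the first equation.

For the second, $B$ has no columns in $\Delta$, so it does not affect the first
component. It contributes column $ab$ to row $ab$ iff $ac\in r$ for some
$c\notin\{a,b\}$.
\end{proof}

We say that a step \emph{fails} if $F=N$.

\subsection{Finite Summaries Do Not Suffice}

For $n\ge1$, let $\xi_n$ be the result of applying $\step^+$ to
$\enc{\Delta,\emptyset,\emptyset}$ a total of $n$ times. For $m\ge1$, let
$\eta_{m,n}$ be the result of applying $\step$ to $S\comp\xi_n\comp S$ a total
of $m$ times. Each step has its own fresh name. Define
\[
\alpha_{m,n}:=\bigl((\Delta\times\dom^2)\cup(N\times N)\bigr)\comp
\bigl(\eta_{m,n}\cap\enc{N,N,\emptyset}\bigr)\comp
\bigl((\Delta\times N)\cup Q_1\bigr).
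\]

\begin{lemma}\label{lem:count}
We have $x\in\optI(\alpha_{m,n})$ iff $m\ne n$.
\end{lemma}
\begin{proof}
Let $\sem{\eta_{m,n}}=\enc{A,P_1,P_2}$. In $\sem{\alpha_{m,n}}$, every row in
$N$ equals $P_1$, viewed as a set of columns. Every row in $\Delta$ equals $N$
if $A\cap N\ne\emptyset$, and equals $P_1$ otherwise. Since $P_1$ is nonempty
for some $D$, the variable $x$ is an output. By Lemma~\ref{lem:sep}(1), it is an
input iff some $D$ gives
\begin{equation}\label{eq:count}
A\cap N\ne\emptyset\quad\text{and}\quad P_1\ne N.
\end{equation}
Let $r_1,\dots,r_n$ and $r'_1,\dots,r'_m$ be the relations $r$ of the successive
steps. Then
\[
A=r'_m\comp\cdots\comp r'_1\comp r_n\comp\cdots\comp r_1.
\]

If $m\ne n$, identify $\dom$ with $\mathbb Z$. Let each $r_i$ be the successor
relation and each $r'_j$ the predecessor relation. No step fails, $P_1=N-r'_1$,
and $A$ is the translation by $n-m$. So \eqref{eq:count} holds.

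Conversely, assume~\eqref{eq:count}. No step fails, because $P_1$ would equal
$N$ from then on. So each $r'_j$ is disjoint from each $H(r_i)^{-1}$. A pair in
$A\cap N$ gives a path
\[
b_m,\dots,b_1,\ b_0=a_0,\ a_1,\dots,a_n
\]
with $b_jb_{j-1}\in r'_j$, $a_{j-1}a_j\in r_{n+1-j}$ and $b_m\ne a_n$. Suppose
that $b_{j-1}=a_{j-1}$ and $b_j\ne a_j$. Then $b_{j-1}b_j\in H(r_{n+1-j})$, which
contradicts the disjointness. So $b_j=a_j$ for all $j\le\min(m,n)$, and
therefore $m\ne n$.
\end{proof}

A summary with finitely many values agrees on $\xi_m$ and $\xi_n$ for some
$m\ne n$. It then agrees on $\alpha_{m,m}$ and $\alpha_{m,n}$, so by
Lemma~\ref{lem:count} it does not determine $\optI$. This proves
Theorem~\ref{thm:lim}(1).

\subsection{Undecidability}

Given functions $f_1,f_2\colon\dom\to\dom$ and a word $u$ over $\{1,2\}$, let
$f_u$ be the function that applies the letters of $u$ from left to right. We
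identify functions with their graphs.

\begin{lemma}\label{lem:word}
Given words $u_0,v_0,\dots,u_m,v_m$ over $\{1,2\}$, it is undecidable whether
there are functions $f_1,f_2$ without fixed points such that, for all
$a\in\dom$,
\begin{equation}\label{eq:word}
f_{u_0}(a)\ne f_{v_0}(a)\qquad\text{and}\qquad
f_{u_i}(a)=f_{v_i}(a)\quad(1\le i\le m).
\end{equation}
\end{lemma}
\begin{proof}
By the theorem of Post and Markov~\cite{Post,Markov}, it is undecidable whether
an equation $p_0=q_0$ holds in the semigroup presented by relations $p_i=q_i$
($1\le i\le m$). Here all words are nonempty. Name the generators
$s_4,\dots,s_n$. For $j\ge3$ let $c_j$ be the word $2\,1\,2\,1^j\,2$, and let
$\code$ replace each $s_j$ by $c_j$. Put
\[
u_0=c_3\,\code(p_0),\quad v_0=c_3\,\code(q_0),\quad
u_i=\code(p_i),\quad v_i=\code(q_i)\quad(1\le i\le m).
\]
If \eqref{eq:word} holds, the functions $f_{c_4},\dots,f_{c_n}$ satisfy the
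relations but not $p_0=q_0$. So $p_0\ne q_0$ in the semigroup.

Conversely, suppose that $p_0\ne q_0$. Let $\Gamma$ be the semigroup with an
identity $e$ adjoined, and identify $\dom$ with $\Gamma\times\mathbb N$. Define
\[
f_1(g,j)=(g,j+1),\qquad
f_2(g,j)=\begin{cases}
(g,1)&\text{if }j=0,\\
(e,0)&\text{if }j=3,\\
(gs_j,0)&\text{if }4\le j\le n,\\
(g,0)&\text{otherwise.}
\end{cases}
\]
Neither function has a fixed point. The function $f_{212}$ maps $\dom$ into
$\Gamma\times\{0\}$ and is the identity on that set. Hence, if
$f_{212}(a)=(g,0)$, then $f_{\code(w)}(a)=(gw,0)$ for every nonempty word $w$.
Also, $f_{c_3}$ is constant with value $(e,0)$. So \eqref{eq:word} holds.
\end{proof}

We reduce this problem to input membership. Condition~\eqref{eq:word} says that
each of the relations
\begin{equation}\label{eq:products}
f_{u_0}\comp N\comp f_{v_0}^{-1},\qquad
f_{u_1}\comp f_{v_1}^{-1},\quad\dots,\quad f_{u_m}\comp f_{v_m}^{-1}
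\end{equation}
contains $\Delta$. Write each of them as a product of factors $f_1^{\pm1}$,
$f_2^{\pm1}$ and $N$.

\paragraph{The initial expression.}
Let $E_0:=\{(ab,ac)\mid c\notin\{a,b\}\}$, where $a=b$ is allowed. For fresh
names $G_1$ and $G_2$, let
\[
\gamma_i:=E_0\comp G_i(x,y;)\comp\all,\qquad
\beta_0:=(\gamma_1\cup Q_2)\cap(\gamma_2\cup Q_1)\cap\enc{\Delta,N,N}.
\]
Put $g_i:=D(G_i)\cap N$. Row $ab$ of $\sem{\gamma_i}$ is full if $ac\in g_i$ for
some $c\notin\{a,b\}$, and is empty otherwise. Hence
\[
\sem{\beta_0}=\enc{A_0,H(g_1),H(g_2)},
\]
where $A_0$ consists of the pairs $aa$ such that $a$ has both a $g_1$-successor
and a $g_2$-successor.

\paragraph{Checking the products.}
Let $i\in\{1,2\}$ and $\epsilon\in\{1,-1\}$. An \emph{$(i,\epsilon)$-step}
uses~\eqref{eq:swap} to move $P_i^\epsilon$ into the place of $P_1$, applies
$\step$ with a fresh name, and undoes the move. By Lemma~\ref{lem:step}, it
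replaces $A$ by $r\comp A$. If $r\cap P_i^\epsilon=\emptyset$, it leaves $P_1$
and $P_2$ unchanged. Otherwise it fails and sets both to $N$.

Starting from $\beta_0$, process the products in~\eqref{eq:products} one after
another, reading the factors of each from right to left. For a factor
$f_i^\epsilon$, apply an $(i,\epsilon)$-step. For the factor $N$, apply the
first operation in~\eqref{eq:test}. At the end of each product, apply the second
operation in~\eqref{eq:test}. The resulting expression $\beta$ is
repetition-free and existential. Write $\sem\beta=\enc{A,P_1,P_2}$. Note that
$A\subseteq\Delta$.

\begin{lemma}\label{lem:reduction}
Condition~\eqref{eq:word} has a solution without fixed points iff some
interpretation gives $A=\Delta$ and $P_1\ne N$.
\end{lemma}
\begin{proof}
Given a solution, interpret $G_i$ by $f_i$, and the name in each
$(i,\epsilon)$-step by $f_i^\epsilon$. Then $A_0=\Delta$ and $H(g_i)=N-f_i$, so
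no step fails. Hence $P_1=N-f_1\ne N$. Each product contains $\Delta$, so
$A=\Delta$.

Conversely, let $A=\Delta$ and $P_1\ne N$. Processing one product changes the
first component from some $A'\subseteq\Delta$ to
$(\Pi\comp A')\cap\Delta=\Pi\cap A'$. Here $\Pi$ is the product with each factor
$f_i^\epsilon$ replaced by the relation $r$ of its step. Since $A=\Delta$, we
have $A_0=\Delta$, and every $\Pi$ contains $\Delta$.

We can thus choose a $g_i$-successor $f_i(a)$ for every $a$. The functions $f_i$
have no fixed points, and $N-H(g_i)\subseteq f_i$. No step fails, because
$P_1\ne N$. So the relation $r$ of an $(i,\epsilon)$-step is contained in
$N-H(g_i)^\epsilon\subseteq f_i^\epsilon$. Each product in~\eqref{eq:products}
therefore contains the corresponding $\Pi$, and hence contains $\Delta$.
\end{proof}

\paragraph{The input test.}
Let $E:=(\Delta\times\Delta)\cup(N\times\dom^2)$ and
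$\alpha:=E\comp(\id-\beta)\comp\all$. The value of $\id-\beta$ consists of the
transitions $(p,p)$ with $p\in(\Delta-A)\cup(N-P_1)$. Every row of $\sem\alpha$
is full or empty. The rows in $\Delta$ are full iff $A\ne\Delta$. The rows in
$N$ are full iff $A\ne\Delta$ or $P_1\ne N$.

When all relations are empty, $A=\emptyset$ and all rows are full, so $x$ is an
output of $\alpha$. By Lemma~\ref{lem:sep}(1), $x$ is an input iff, under some
interpretation, two rows $ab$ and $a'b$ differ. This happens exactly when
$A=\Delta$ and $P_1\ne N$. Lemmas~\ref{lem:word} and~\ref{lem:reduction} now
give Theorem~\ref{thm:lim}(2).

\section{Related Work}\label{sec:related}

The closest work is the study of \textbf{inputs and outputs in LIF} by Aamer et
al.~\cite{LIF}, from which we take the semantic notions and soundness. Their
optimality proof replaces the operands of a single operator by atoms with fresh
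names. Theorem~\ref{thm:opt} applies this idea to all atoms of an expression at
once. Their companion paper~\cite{FLIF} treats syntactic inputs and outputs for
a forward fragment of LIF.

A similar standard of optimality appears in Weiser's question on
\textbf{dataflow-minimal slices}. There an analysis sees only which variables
each statement reads and writes, and programs are modeled by schemas without
repeated symbols. Danicic et al.~\cite{Danicic} prove minimality of static
slicing for free liberal schemas. Those results concern while-programs, whereas
the difficulties in LIF come from equality, difference and quantification.

In the language of \textbf{abstract interpretation}~\cite{CC}, the theorem
of~\cite{LIF} identifies the best rules for one abstract domain, and we let the
domain vary. The summary $(\lo,\up)$ is a form of \textbf{three-valued
evaluation}. That such evaluation is exact when no symbol occurs with both
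polarities is a known principle; see~\cite{RLS,GH} for studies of its precision.

The proof of Lemma~\ref{lem:mso} uses the canonical databases of \textbf{query
containment}~\cite{CM,SY}. Logic and automata on trees were applied to
containment of recursive queries by Courcelle~\cite{Courcelle} and by Chaudhuri
and Vardi~\cite{CV}. In our setting the expression itself is the input of the
automaton, which depends only on the set of variables.

Entailment between \textbf{positive first-order sentences} is
undecidable~\cite{CMM}. Letting one occurrence of a subformula serve several
purposes is also a classical technique~\cite{FR}, which ordinarily costs extra
variables and universal quantifiers. Lemma~\ref{lem:step} achieves the sharing
that we need within existential two-variable LIF. Nakamura~\cite{Nakamura}
proves that equivalence in the \textbf{calculus of relations} is decidable when
both the alternation and the total number of occurrences of relation names are
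bounded. Our expressions have one alternation and one occurrence of each name,
but arbitrarily many names.

\section{Conclusion and Future Work}\label{sec:concl}

Once subexpressions may report more than their inputs and outputs, the two
notions behave differently. Being an output is witnessed by one transition, and
monotonicity leads to an optimal finite-state analysis. Being an input involves
a comparison of two transitions. Here an optimal analysis is computable in the
absence of alternation, but on the whole language every computable analysis
can be improved.

The Limitation Theorem uses two variables. With a single variable, LIF is
essentially the calculus of relations, and we do not know whether $\optI$ is
then finite-state, or even computable. We have also left open which fragments
with fixpoints have computable optimal inputs, and how many summary values are
needed for the inputs of plain expressions.

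\end{document}
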